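\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\Zp{\mathbb{Z}_p}
\newcommand\Qp{\mathbb{Q}_p}
\newcommand\Qpb{\overline{\mathbb{Q}}_p}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\gX{\mathfrak{X}}
\newcommand\g{\mathfrak{g}}
\newcommand\gm{\mathfrak{m}}
\newcommand\HH{\mathrm{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\rk}{rank}

\theoremstyle{plain}
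\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\begin{document}
\title[Selmer groups of Artin motives]{On Selmer groups of Artin motives and $p$-adic Stark regulators: a proof by class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a $p$-stabilized Artin representation over $\bQ$, unramified at the odd prime $p$. Maksoud proved that its cyclotomic Selmer group is torsion if and only if some twisted $p$-adic Stark regulator is non-zero, that this happens for at least one $p$-stabilization, and that a characteristic series then interpolates the regulators of a fixed family of norm-coherent units. We give a short proof of this theorem in full generality. It rests on class field theory and on Iwasawa's theorem on class groups. It uses neither Poitou--Tate duality, nor Coleman's interpolation theorem, nor the theorems of Kuz'min and Belliard on universal norms.
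\end{abstract}
\maketitle

\section{Introduction}
Greenberg \cite{greenberg} attached a Selmer group over the cyclotomic $\Zp$-extension to any $p$-adic representation with a suitable filtration at $p$. For Artin representations, the size of this group is governed by $p$-adic logarithms of units. Greenberg and Vatsal \cite{GV} and Maksoud \cite{maks18} used class field theory to deduce its torsionness from theorems or conjectures on the independence of such logarithms. Greenberg and Vatsal also announced an interpolation formula for its characteristic series, for certain odd two-dimensional representations whose image has order prime to $p$ \cite[Thm.~3]{GV}.

The general result, valid for every Artin representation unramified at $p$, is Theorem A of \cite{maks21}. It is the algebraic counterpart of the main conjecture formulated there, and the purpose of this note is to give it a simpler proof. Theorems B, C and D of \cite{maks21}, on Tamagawa numbers, Rubin--Stark elements and the Gross--Kuz'min conjecture, are not treated here.

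\subsection{The setting}
Fix an odd prime $p$ and embeddings of $\overline\bQ$ into $\mathbb C$ and $\Qpb$, through which algebraic numbers are viewed in either field. Let $\rho$ be an Artin representation of $G_\bQ$ of dimension $d$, unramified at $p$, with coefficients in a number field $E$. Let $d^\pm$ be the multiplicity of the eigenvalue $\pm1$ of complex conjugation. Let $H$ be the field cut out by $\rho$ and put $G=\Gal(H/\bQ)$. We keep the convention of \cite[\S3]{maks21} that $E$ contains $H$.

Write $E_p$ for the completion of $E$ in $\Qpb$ and $\cO$ for its ring of integers. Let $W$ be the realization of $\rho$ over $E_p$, let $T\subset W$ be a $G$-stable $\cO$-lattice, and put $D=W/T$. Let $\bQ_\infty=\bigcup_m\bQ_m$ be the cyclotomic $\Zp$-extension, $\Gamma$ its Galois group, $\gamma$ a topological generator, $\Gamma_m=\Gal(\bQ_m/\bQ)$ and $\Lambda=\cO[[\Gamma]]$. Put $H_m=H\bQ_m$. The $p$-adic places of $H$ are totally ramified in $H_\infty$, and $\Gal(H_\infty/\bQ)=G\times\Gamma$. We denote by $w$ the $p$-adic place given by our embedding and by $\sigma\in G$ its arithmetic Frobenius.

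For a $\sigma$-stable subspace $V\subseteq W$, put $T_V=T\cap V$ and $D_V=V/T_V$, and define
\[
\Sel(V)=\ker\Big[\HH^1(\bQ_\infty,D)\longrightarrow \HH^1(I_p,D/D_V)\times\prod_{v\nmid p}\HH^1(I_v,D)\Big].
\]
Here $I_v\subset G_{\bQ_\infty}$ is an inertia group at the finite place $v$ of $\bQ_\infty$, and $I_p$ is the one at $w$. Let $X(V)$ be the Pontryagin dual of $\Sel(V)$, with the contragredient action of $\Gamma$. A \emph{$p$-stabilization} $(\rho^+,W^+)$ is a $\sigma$-stable subspace of dimension $d^+$. In that case we write $X_\infty(\rho,\rho^+)=X(W^+)$ and $T^+=T\cap W^+$, and $\rho^-$ denotes the action on $W/W^+$.

Put $U_m=\cO\otimes_\bZ\cO_{H_m}^\times$ and $U_\infty=\varprojlim U_m$, the limit being taken under norms. Throughout, $\eta$ is a \emph{non-trivial} character of $\Gamma$ of finite order $p^m$. It is also a Dirichlet character of conductor $p^n$, where $n=m+1$. Put $e_\eta=p^{-m}\sum_{g\in\Gamma_m}\eta(g)^{-1}g$ and $|u|_\eta=e_\eta u_m$ for a norm-coherent sequence $u$. For a $\Lambda$-module $A$, put $A[\eta]=A\otimes_{\Lambda,\eta}\Qpb$. On $\cO[\Gamma_m]$-modules this is the exact functor $A\mapsto e_\eta(\Qpb\otimes_\cO A)$. By Dirichlet's unit theorem, the space
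\[
\cE_\eta=\Hom_{G_\bQ}(W\otimes\eta,\ \Qpb\otimes_\bZ\cO_{H_m}^\times)=\Hom_G(T,U_m[\eta])
\]
has dimension $d^+$. Let $\log_p$ be the $p$-adic logarithm at $w$, extended $\Qpb$-linearly. One says that $\rho^+$ is \emph{$\eta$-admissible} if $(t,\psi)\mapsto\log_p\psi(t)$ is a perfect pairing between $\Qpb\otimes W^+$ and $\cE_\eta$. The determinant of this pairing is the $p$-adic Stark regulator of $\rho\otimes\eta$.

\subsection{The main result}
In the statement, $\tau$ denotes the Galois--Gauss sum (see \S\ref{sec:gauss}).

\begin{THM}[{Maksoud \cite[Thm.~A]{maks21}}]\label{thm:A}\leavevmode
\begin{enumerate}
\item For any $p$-stabilization $\rho^+$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X_\infty(\rho,\rho^+)$ is a torsion $\Lambda$-module;
\item[(ii)] $\rho^+$ is $\eta$-admissible for at least one $\eta\neq1$;
\item[(iii)] $\eta$-admissibility of $\rho^+$ fails for only finitely many $\eta$.
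\end{enumerate}
Once $E_p$ contains the eigenvalues of $\sigma$, some $\rho^+$ satisfies these conditions.
\item Suppose $d^+>0$. There are $\Lambda$-linearly independent $\Psi_1,\dots,\Psi_{d^+}\in\Hom_G(T,U_\infty)$, depending only on $T$, with the following property. For every $\rho^+$ satisfying \textup{(i)} and every basis $t_1,\dots,t_{d^+}$ of $T^+$, the ideal $\chr_\Lambda X_\infty(\rho,\rho^+)$ has a generator $\theta$ such that
\[
\eta(\theta)=\frac{p^{(n-1)d^+}}{\det\rho^-(\sigma)^n}\cdot\frac{\tau(\eta)^{d^-}}{\tau(\rho\otimes\eta)}\cdot\det\big(\log_p|\Psi_j(t_i)|_\eta\big)_{1\le i,j\le d^+}
\]
for all $\eta\neq1$, where $p^n$ is the conductor of $\eta$.
\end{enumerate}
\end{THM}

The proviso on eigenvalues is implicit in \cite{maks21}, where $\sigma$ is diagonalized; without it there may be no $p$-stabilization at all. The prime $p$ may divide $\#G$, and $T^+$ need not have a basis of eigenvectors.

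The proof in \cite{maks21}, the only one we know in this generality, passes to the Iwasawa cohomology of $T^*(1)$ by local and global duality, and compares it with units through the Hochschild--Serre spectral sequence. It then calls on Belliard's freeness theorem, the weak Leopoldt conjecture in cohomological form, Kuz'min's descent theorem and Coleman's theory. Our argument differs in three ways.

First, we specialize the Selmer group rather than the module of norm-coherent units. Class field theory at a finite level identifies $X(V)[\eta]$ with the cokernel of the regulator map, for $V$ of any dimension (Proposition \ref{prop:fibre}). The case $V=W^+$ is the equivalence in (1), and the cases $V=0$ and $V=W$ give the ranks needed in (2). No descent theorem for units is required.

Second, corestriction replaces global duality. The delicate point in (2) is the power of $p$ in the characteristic ideal when $p\mid\#G$. It is not necessary to compute it. One only has to see that the discrepancy with a determinant of units is integral and independent of $\rho^+$, and this follows from Lemma \ref{lem:selmer}.

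Third, the facts about units that are still needed have short direct proofs. The global module is free because the norm kills invariants modulo $p$. A generator of the local module can be written down, and a single congruence shows that it generates.

Several ingredients are borrowed. The use of class field theory and descent for these Selmer groups goes back to \cite{GV,maks18}. Proposition \ref{prop:local} is a form of Coleman's isomorphism, and the operator $\cL$ is his \cite{coleman}. The units of Lemma \ref{lem:c} adapt to an unramified base those which Kobayashi \cite[\S2]{kobayashi}, following Rubin \cite{rubin}, built over $\Qp$ with formal groups. Lemma \ref{lem:leo} is the classical Kummer-theoretic argument for the weak Leopoldt conjecture (cf.~\cite{iwasawa}). Freeness theorems for norm-coherent units are due to Kuz'min, Greither and Belliard \cite{kuzmin,greither,belliard}; see \cite{BD} for general representations. Choosing $\rho^+$ from a non-zero minor, absorbing a common factor into $\Psi_1$, and the normalization in \S\ref{sec:gauss} are as in \cite{maks21}.

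\subsection{Organisation of the paper}
Local units are treated in \S\ref{sec:local} and global units in \S\ref{sec:global}. Theorem \ref{thm:A} is proved in \S\ref{sec:selmer}. Besides class field theory and Dirichlet's theorem, we quote Iwasawa's theorem in \S\ref{sec:kummer} and standard properties of Galois--Gauss sums in \S\ref{sec:gauss}. The latter serve only to rewrite the constant in (2).

\section{Local units}\label{sec:local}
Let $K_m$ be the completion of $H_m$ at $w$. Then $K=K_0$ is unramified over $\Qp$, with group $G_p=\langle\sigma\rangle$ of order $f$, say. Let $P_m$ be the group of principal units of $K_m$ and $P_\infty=\varprojlim P_m$. Since $\mu_p\not\subset K_m$, the logarithm is injective on $P_m$. Put $\zeta_n=e^{2\pi i/p^n}$ and $\g(\eta)=\sum_{k\bmod p^n}\eta(k)\zeta_n^k$. We extend $\sigma$ to $K(\mu_{p^\infty})$ so that it fixes every $\zeta_n$.

\subsection{Explicit norm-coherent units}
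\begin{lemma}\label{lem:c}
There is a $\Zp[G_p]$-linear map $c=(c_m)_m\colon\cO_K\to P_\infty$ such that:
\begin{enumerate}
\item $\log_p|c(a)|_\eta=p^{-m}\g(\eta^{-1})\,\sigma^{-n}(a)$ for all $a$ and $\eta$;
\item if $a\in\cO_K^\times$, then $c_1(a)-1$ is a uniformizer of $K_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=\cO_K[[z]]$, and let $\varphi$ act on $R$ by $\sigma$ on coefficients and by $z\mapsto(1+z)^p-1$. As $F^p\equiv\varphi F\bmod p$, the formula $\cL F=p^{-1}\log(F^p/\varphi F)$ defines a homomorphism $R^\times\to R$. On $1+p\cO_K$ it equals $(p-\sigma)\circ p^{-1}\log$, a bijection onto $\cO_K$. For $j\ge2$ we have
\[
\cL(1+xz^j+\cdots)=(x-p^{j-1}\sigma(x))z^j+\cdots,
\]
and $1-p^{j-1}\sigma$ is bijective on $\cO_K$. By successive approximation, $\cL$ therefore induces an isomorphism
\[
(1+p\cO_K)\times(1+z^{p-1}R)\ \xrightarrow{\ \sim\ }\ \cO_K\oplus z^{p-1}R .
\]
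Let $\delta$ run over $\mu_{p-1}\subset\Zp^\times$. Since $\sum_\delta\delta^i=0$ for $0<i<p-1$, we have $\sum_\delta(1+z)^\delta=(p-1)+z^{p-1}/(p-2)!+\cdots$. So there is a unique $F_a$ in the group on the left with
\begin{equation}\label{eq:Fa}
\cL F_a=a\sum_\delta(1+z)^\delta,\qquad\text{and}\qquad F_a\equiv1+\frac{a\,z^{p-1}}{(p-2)!}\mod (p,z^p).
\end{equation}
By uniqueness, $a\mapsto F_a$ is $\Zp[G_p]$-linear and $F_a$ is invariant under $z\mapsto(1+z)^\delta-1$. Hence $v_m=F_a(\zeta_{m+1}-1)$ lies in $P_m$, and for $m\ge1$
\begin{equation}\label{eq:logv}
\log v_m-p^{-1}\log\sigma(v_{m-1})=a\sum_\delta\zeta_{m+1}^\delta .
\end{equation}
The right-hand side has trace zero in $K_{m-1}$, so the norm of $v_m$ is $\sigma(v_{m-1})$. Thus the units $c_m(a)=\sigma^{-m-1}(v_m)$ are norm-coherent.

For (1), apply $\sigma^{-n}$ to \eqref{eq:logv}, and then the map $x\mapsto\sum_{g\in\Gamma_m}\eta(g)^{-1}g(x)$. This map kills $K_{m-1}$ and sends $\sum_\delta\zeta_n^\delta$ to $\g(\eta^{-1})$. For (2), the congruence in \eqref{eq:Fa} shows that $v_1-1$ has the valuation of $(\zeta_2-1)^{p-1}$, which is that of a uniformizer of $K_1$.
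\end{proof}

\subsection{A basis of the semi-local units}
Let $\cU_m$ be the product of the groups of principal units at all $p$-adic places of $H_m$, tensored with $\cO$ over $\Zp$, and let $\cU_\infty=\varprojlim\cU_m$. The module $\cU_\infty$ is induced from $G_p$ to $G$ by its $w$-component $\cO\otimes P_\infty$. On semi-local units, $\log_p$ means the logarithm of the $w$-component.

\begin{proposition}\label{prop:local}
The module $\cO\otimes P_\infty$ is free over $\Lambda[G_p]$ on one element $b$, which is therefore a $\Lambda[G]$-basis of $\cU_\infty$, such that for all $g\in G$ and all $\eta$
\[
\log_p|gb|_\eta=\begin{cases}p^{-m}\g(\eta^{-1})&\text{if }g=\sigma^n,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}
\begin{proof}
We first show that $c$ extends to an isomorphism $\Zp[[\Gamma]]\otimes\cO_K\simeq P_\infty$.

Let $Y$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$. By local class field theory its inertia subgroup is $P_\infty$, and $Y/P_\infty=\Zp$. The maximal abelian pro-$p$ quotient of $G_K$ is the pro-$p$ completion $\Zp^{f+1}$ of $K^\times$, and $Y_\Gamma$ is the kernel of its projection to $\Gamma$. So $Y_\Gamma\simeq\Zp^f$, and the exact sequence
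\[
\Zp\longrightarrow(P_\infty)_\Gamma\longrightarrow Y_\Gamma\longrightarrow\Zp\longrightarrow0
\]
shows that $\overline P=P_\infty/(p,\gamma-1)P_\infty$ has dimension at most $f$ over $\mathbb F_p$.

Let $\gm$ be the maximal ideal of $K_1$. The $p$-group $\Gamma_1$ acts trivially on the line $\gm/\gm^2$, so the map $P_\infty\to P_1/(1+\gm^2)\simeq\gm/\gm^2$ factors through $\overline P$. By Lemma \ref{lem:c}(2), the map $c\colon\cO_K/p\to\overline P$ is injective, hence bijective. Nakayama's lemma now gives surjectivity.

For injectivity, let $(a_i)$ be a $\Zp$-basis of $\cO_K$ and suppose $\sum_i\lambda_ic(a_i)=0$. Conjugating by $G_p$ and using Lemma \ref{lem:c}(1), we get $\sum_i\eta(\lambda_i)g(a_i)=0$ for all $g\in G_p$ and all $\eta$. The matrix $(g(a_i))$ is invertible, so each $\lambda_i$ has infinitely many zeros and vanishes.

As $K$ is unramified and contained in $E_p$, this matrix is even invertible over $\cO$. Thus $x\otimes a\mapsto(x\,g(a))_{g\in G_p}$ is an isomorphism $\cO\otimes\cO_K\simeq\prod_{G_p}\cO$. Let $\varepsilon$ be the element with component $1$ at $g=1$ and $0$ elsewhere. It is an $\cO[G_p]$-basis of $\cO\otimes\cO_K$, and we take $b=c(\varepsilon)$. The formula for $g\in G_p$ is Lemma \ref{lem:c}(1). For $g\notin G_p$, the $w$-component of $gb$ is trivial.
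\end{proof}

Put $L=\Hom_\cO(T,\Lambda)$, and let $L^V\subseteq L$ consist of the maps vanishing on $T_V$. By Proposition \ref{prop:local}, the rule $\tilde x(t)=\sum_{g\in G}x(g^{-1}t)\,gb$ defines an isomorphism $x\mapsto\tilde x$ from $L$ to $\Hom_G(T,\cU_\infty)$, and
\begin{equation}\label{eq:interp}
\eta(x(t))=\frac{p^{n-1}}{\g(\eta^{-1})}\,\log_p|\tilde x(\sigma^nt)|_\eta\qquad(x\in L,\ t\in T).
\end{equation}

\begin{corollary}\label{cor:log}
The linear forms $t\mapsto\log_p|\tilde x(t)|_\eta$ with $x\in L^V$ span $\Hom_\cO(T/T_V,\Qpb)$. Moreover, $\log_p$ induces an isomorphism $\Hom_G(T,\cU_m[\eta])\simeq\Hom_\cO(T,\Qpb)$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:interp}, since $T_V$ is $\sigma$-stable. For $V=0$ it gives the surjectivity in the second. Both sides have dimension $d$, because the logarithm and the normal basis theorem identify $\Qpb\otimes_\cO\cU_m$ with the regular representation of $G\times\Gamma_m$.
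\end{proof}

\section{Global units}\label{sec:global}
\subsection{Kummer theory}\label{sec:kummer}
Let $\widetilde H=H(\mu_{p^\infty})$, so that $\Gal(\widetilde H/H)\simeq\Zp^\times$ and $\Gal(\widetilde H/H(\mu_p))\simeq\Gamma$. For all $m$ and $k$, the natural map
\begin{equation}\label{eq:kummer}
\cO_{H_m}^\times/(\cO_{H_m}^\times)^{p^k}\longrightarrow\widetilde H^\times/(\widetilde H^\times)^{p^k}=\Hom(G_{\widetilde H},\mu_{p^k})\quad\text{is injective.}
\end{equation}
Indeed, suppose that a unit $u$ of $H_m$ equals $y^{p^k}$ with $y\in\widetilde H$. Let $\iota\in\Gal(\widetilde H/H_\infty)$ act by inversion on $\mu_{p^\infty}$. An element of the abelian group $\Gal(\widetilde H/H_m)$ multiplies $y$ by some $\xi\in\mu_{p^k}$, and hence $\iota(y)$ by $\xi^{-1}$. So $y\,\iota(y)$ is a unit of $H_m$ whose $p^k$-th power is $u^2$. This suffices, as $p$ is odd.

We use Iwasawa's theorem (\cite{iwasawa}, \cite[\S13.3]{washington}): for any $\Zp$-extension of a number field, the Galois group of the maximal unramified abelian pro-$p$ extension of the top field is a finitely generated torsion module over the Iwasawa algebra.

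\begin{lemma}\label{lem:leo}
There is a non-zero $\lambda\in\Lambda$ which kills $\ker(U_m\to\cU_m)$ for every $m$.
\end{lemma}
\begin{proof}
By flatness we may replace $\cO$ by $\Zp$. Let $A$ be the module of Iwasawa's theorem for $\widetilde H/H(\mu_p)$. Its twisted dual $\Hom(A,\mu_{p^\infty})$ is killed by some $\lambda\ne0$.

Let $y$ be in the kernel, let $k\ge1$, and choose $u\in\cO_{H_m}^\times$ congruent to $y$ modulo $p^kU_m$. Then $u$ is a unit which is a $p^k$-th power at every $p$-adic place. Its Kummer character is therefore unramified everywhere, so it lies in $\Hom(A,\mu_{p^\infty})$. The injection \eqref{eq:kummer} is $\Gamma$-equivariant, whence $\lambda y\in p^kU_m$. Since $k$ is arbitrary, $\lambda y=0$.
\end{proof}

\subsection{Freeness}
\begin{proposition}\label{prop:free}
The map $U_\infty\to\cU_\infty$ is injective, and $\Hom_G(T,U_\infty)$ is a free $\Lambda$-module of finite rank.
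\end{proposition}
\begin{proof}
Let $\varpi$ be a uniformizer of $\cO$. Each $U_m$ is $\cO$-free, because $\mu_p\not\subset H_m$. So $U_\infty$ is $\varpi$-torsion-free and $\varpi$-adically separated, and $u\in\varpi U_\infty$ if and only if $u_m\in\varpi U_m$ for all $m$.

We claim that $\gamma-1$ is injective on $U_\infty/\varpi$. If $u$ is $\Gamma$-invariant modulo $\varpi$, then
\[
u_m=\mathrm{N}_{H_{m+1}/H_m}(u_{m+1})\equiv p\,u_{m+1}\equiv0\mod\varpi U_{m+1}.
\]
By \eqref{eq:kummer} with $k=1$, the map $U_m/\varpi\to U_{m+1}/\varpi$ is injective. Hence $u_m\in\varpi U_m$ for all $m$, which proves the claim.

Thus $U_\infty/\varpi$ is torsion-free over the discrete valuation ring $\Lambda/\varpi$. It follows that $U_\infty$ is torsion-free over $\Lambda$: in a relation $\lambda'u=0$ with non-zero factors, divide each factor by the largest possible power of $\varpi$ and reduce. The kernel of $U_\infty\to\cU_\infty$ is torsion by Lemma \ref{lem:leo}, so it is zero.

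In particular $M=\Hom_G(T,U_\infty)$ embeds in $L$ and is finitely generated. The quotient $M/\varpi$ embeds in $\Hom_\cO(T,U_\infty/\varpi)$, so it is free over $\Lambda/\varpi$. A lift of a basis generates $M$. As $M$ has no $\varpi$-torsion, the module of relations is zero modulo $\varpi$, hence zero by Nakayama's lemma.
\end{proof}

\section{Selmer groups}\label{sec:selmer}
\subsection{Restriction and corestriction}
For $m\le\infty$, let $\gX_m$ be the Galois group of the maximal abelian pro-$p$ extension of $H_m$ unramified outside $p$, tensored with $\cO$. For finite $m$ we have the standard exact sequences
\begin{gather}
U_m\longrightarrow\cU_m\xrightarrow{\ \rec\ }\gX_m\longrightarrow\cO\otimes\mathrm{Cl}(H_m)\longrightarrow0,\label{eq:cft}\\
0\longrightarrow\gX_\infty/(\gamma^{p^m}-1)\gX_\infty\longrightarrow\gX_m\longrightarrow\cO\otimes\Gal(H_\infty/H_m)\longrightarrow0\label{eq:descent}
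\end{gather}
(see \cite[Ch.~13]{washington}). They show that $\gX_\infty$ is finitely generated over $\Lambda$. By compactness, $U_\infty\to\cU_\infty\to\gX_\infty$ is exact, and $\rec(\cO\otimes P_\infty)$ is the $\cO$-span of the inertia group at $w$.

\begin{lemma}\label{lem:selmer}
The $\Lambda$-module $X(W)$ is finitely generated, and there are $\Lambda$-linear maps
\[
L\xrightarrow{\ r\ }X(W)\xrightarrow{\ \alpha\ }\Hom_G(T,\gX_\infty)
\]
such that:
\begin{enumerate}
\item the kernel and cokernel of $\alpha$ are killed by $\#G$;
\item $\alpha(r(x))=\rec\circ\,\tilde x$ for all $x\in L$;
\item $X(V)=X(W)/r(L^V)$ for every $\sigma$-stable subspace $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The classes in $\HH^1(H_\infty,D)$ unramified outside $p$ form the group $\Hom_\cO(\gX_\infty,D)$ of continuous homomorphisms. Restriction and corestriction preserve unramified classes, the latter by the double coset formula. They give maps
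\[
\res\colon\Sel(W)\to\Hom_\cO(\gX_\infty,D),\qquad\cores\colon\Hom_\cO(\gX_\infty,D)\to\Sel(W),
\]
with $\cores\circ\res=\#G$, $\res\circ\cores=\sum_{g\in G}g$, and $\cores\circ\,g=\cores$ for $g\in G$.

Identify Pontryagin duals of $\cO$-modules with $\Hom_\cO(-,E_p/\cO)$. The pairing $(y,\phi)\mapsto\Tr(\phi\circ y)\in E_p/\cO$ makes $\Hom_\cO(T,\gX_\infty)$ the dual of $\Hom_\cO(\gX_\infty,D)$, compatibly with $G\times\Gamma$. Let $\alpha$ and $\beta$ be the duals of $\cores$ and $\res$. Then $\alpha$ has $G$-invariant image, $\beta\alpha=\#G$ and $\alpha\beta=\sum_gg$. This proves (1). The cokernel of $\beta$ is dual to a subgroup of the finite group $\HH^1(G,D)$, so $X(W)$ is finitely generated.

Define $r(x)$ as the image under $\beta$ of the map $t\mapsto x(t)\rec(b)$. Then (2) follows from $\alpha\beta=\sum_gg$ and the definition of $\tilde x$.

For (3), let $s\in\Sel(W)$ and $\phi=\res(s)$. As $p$ is unramified in $H$, we have $I_p\subset G_{H_\infty}$. So $s\in\Sel(V)$ if and only if $\phi$ maps $\rec(\Lambda[G_p]b)$ into $D_V$. Since $\phi$ is $G$-equivariant and $D_V$ is $G_p$-stable, this amounts to $\phi(\Lambda\rec(b))\subseteq D_V$. Now $L^V$ is spanned by the maps $\lambda\ell$, where $\lambda\in\Lambda$ and $\ell\in\Hom_\cO(T/T_V,\cO)$. These $\ell$ induce maps $D\to E_p/\cO$ with common kernel $D_V$, and
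\[
\langle r(\lambda\ell),s\rangle=\ell\big(\phi(\lambda\rec(b))\big).
\]
Hence $\Sel(V)$ is the annihilator of the compact submodule $r(L^V)$.
\end{proof}

\subsection{The torsion criterion}
\begin{proposition}\label{prop:fibre}
For every $\sigma$-stable $V\subseteq W$ and every $\eta\ne1$,
\[
X(V)[\eta]\simeq\coker\big(\cE_\eta\xrightarrow{\ \log_p\ }\Hom_\cO(T_V,\Qpb)\big).
\]
\end{proposition}
\begin{proof}
The last term of \eqref{eq:cft} is finite, and $\Gamma$ acts trivially on that of \eqref{eq:descent}. Since $\eta\neq1$, we get
\[
\gX_\infty[\eta]=\gX_m[\eta]=\coker\big(U_m[\eta]\to\cU_m[\eta]\big).
\]
Once $p$ is inverted, $\Hom_G(T,-)$ is a direct summand of $\Hom_\cO(T,-)$, so it is exact and commutes with $[\eta]$. Lemma \ref{lem:selmer}(1) and Corollary \ref{cor:log} therefore identify $X(W)[\eta]$ with $\Hom_\cO(T,\Qpb)/\log_p\cE_\eta$. By Lemma \ref{lem:selmer}(2), the element $r(x)$ corresponds to the form $t\mapsto\log_p|\tilde x(t)|_\eta$. By Lemma \ref{lem:selmer}(3) and Corollary \ref{cor:log}, we obtain $X(V)[\eta]$ on dividing further by the forms which vanish on $T_V$.
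\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
A finitely generated $\Lambda$-module $A$ satisfies $\dim A[\eta]\ge\rk_\Lambda A$ for all $\eta$, with equality for all but finitely many. Indeed, the rank of a presentation matrix cannot increase under specialization, and a non-zero minor has finitely many zeros. By Proposition \ref{prop:fibre}, we have $X(W^+)[\eta]=0$ if and only if $\rho^+$ is $\eta$-admissible. This gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i).

Let $\lambda$ be as in Lemma \ref{lem:leo}. If $\eta(\lambda)\ne0$, then $U_m[\eta]\to\cU_m[\eta]$ is injective. By Corollary \ref{cor:log},
\begin{equation}\label{eq:inj}
\log_p\colon\cE_\eta\longrightarrow\Hom_\cO(T,\Qpb)\quad\text{is injective for all but finitely many }\eta.
\end{equation}
Fix such an $\eta$, a basis $(\psi_j)$ of $\cE_\eta$ and a basis $(w_i)$ of $W$ of eigenvectors for $\sigma$. The $d\times d^+$ matrix $(\log_p\psi_j(w_i))$ has rank $d^+$. The vectors $w_i$ indexing $d^+$ independent rows span an $\eta$-admissible $p$-stabilization.
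\end{proof}

\subsection{The characteristic ideal}
\begin{proposition}\label{prop:char}
Suppose $d^+>0$. There are linearly independent $x_1,\dots,x_{d^+}\in L$, with $\tilde x_j\in\Hom_G(T,U_\infty)$, such that $\det(x_j(t_i))$ generates $\chr_\Lambda X(W^+)$ for every $p$-stabilization with $X(W^+)$ torsion and every basis $(t_i)$ of $T^+$.
\end{proposition}
\begin{proof}
Put $M=\ker(\alpha\circ r)$ and $M_0=\ker r$, so that $M_0\subseteq M\subseteq L$. By Lemma \ref{lem:selmer}(2) and Proposition \ref{prop:free}, the map $x\mapsto\tilde x$ identifies $M$ with the free module $\Hom_G(T,U_\infty)$. By Lemma \ref{lem:selmer}(1), the quotient $M/M_0$ is killed by $\#G$.

Proposition \ref{prop:fibre} with $V=0$ shows that $\coker r=X(0)$ is torsion. With $V=W$ it shows, by \eqref{eq:inj}, that $X(W)$ has rank $d-d^+$. Hence $M_0$ and $M$ have rank $d^+$. Choose a basis $y_1,\dots,y_{d^+}$ of $M$ and a generator $h\neq0$ of
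\[
\chr_\Lambda X(0)\cdot\chr_\Lambda(M/M_0).
\]
Set $x_1=hy_1$ and $x_j=y_j$ for $j>1$. No $p$-stabilization enters these choices.

Now let $X(W^+)$ be torsion, and put $L^+=L/L^{W^+}=\Hom_\cO(T^+,\Lambda)$. Lemma \ref{lem:selmer}(3) gives an exact sequence
\[
0\longrightarrow\coker(M_0\to L^+)\longrightarrow X(W^+)\longrightarrow X(0)\longrightarrow0 .
\]
So $M\to L^+$ is a map between free modules of rank $d^+$ with torsion cokernel. It is therefore injective, and $\chr_\Lambda(L^+/M)$ is generated by $\det(y_j(t_i))$. By multiplicativity,
\[
\chr_\Lambda X(W^+)=\chr_\Lambda X(0)\cdot\chr_\Lambda(M/M_0)\cdot\chr_\Lambda(L^+/M)=\big(\det(x_j(t_i))\big).\qedhere
\]
\end{proof}

\subsection{Galois--Gauss sums and the interpolation formula}\label{sec:gauss}
For an Artin representation $\pi$ of conductor $\mathfrak f(\pi)$, one sets $\tau(\pi)=i^{d^-(\pi)}\sqrt{\mathfrak f(\pi)}\,\mathsf W(\pi^*)$, where $\mathsf W$ is Artin's root number. Let $N=\mathfrak f(\rho)$, which is prime to $p$. We use the following classical facts (\cite[Ch.~II]{martinet}, \cite{tate}).
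\begin{itemize}
\item The algebraic number $\tau(\rho)$ is a unit at all primes not dividing $N$. An element $g\in G_\bQ$ which fixes the character of $\rho$ multiplies it by $\det\rho(g)$. Since $E\supseteq H$, it follows that $\tau(\rho)\in\cO^\times$.
\item One has $\tau(\eta)=\g(\eta^{-1})$. As $\eta$ is even and its conductor is prime to $N$,
\begin{equation}\label{eq:twist}
\tau(\rho\otimes\eta)=\tau(\rho)\,\tau(\eta)^d\,\det\rho(\sigma)^{-n}\,\eta(N)^{-1}.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Take $\Psi_j=\tilde x_j$, with $x_j$ as in Proposition \ref{prop:char}. Given $\rho^+$ and $(t_i)$, the element $\theta_0=\det(x_j(t_i))$ generates $\chr_\Lambda X_\infty(\rho,\rho^+)$. By \eqref{eq:interp},
\[
\eta(\theta_0)=p^{(n-1)d^+}\,\frac{\det\rho^+(\sigma)^n}{\tau(\eta)^{d^+}}\,\det\big(\log_p|\Psi_j(t_i)|_\eta\big).
\]
Since $\det\rho(\sigma)=\det\rho^+(\sigma)\det\rho^-(\sigma)$, formula \eqref{eq:twist} reads
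\[
\frac{\tau(\eta)^{d^-}}{\det\rho^-(\sigma)^n\,\tau(\rho\otimes\eta)}=\frac{\eta(N)}{\tau(\rho)}\cdot\frac{\det\rho^+(\sigma)^n}{\tau(\eta)^{d^+}} .
\]
Let $\gamma_N\in\Gamma$ be the image of $N\in\Zp^\times=\Gal(\bQ(\mu_{p^\infty})/\bQ)$, so that $\eta(\gamma_N)=\eta(N)$. Then $\tau(\rho)^{-1}\gamma_N$ is a unit of $\Lambda$, and $\theta=\tau(\rho)^{-1}\gamma_N\,\theta_0$ is the required generator.
\end{proof}

\end{document}
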